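\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Singular mean curvature flows cannot be too close]{An energy proof that singular mean curvature flows cannot be too close}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniels-Holgate and Hershkovits proved that two mean curvature flows with a multiplicity one compact singularity at time $T$ coincide if their Hausdorff distance is $o((T-t)^k)$ for every $k$. We give a short proof. When both rescaled flows are written as graphs over one fixed hypersurface, their difference solves a symmetric equation, and a single energy inequality bounds it from below. The only inputs are the first variation formula, Sobolev interpolation and the {\L}ojasiewicz--Simon inequality.
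\end{abstract}

\maketitle

\section{Introduction}

By Huisken's monotonicity formula \cite{Hui}, singularities of mean curvature flow (MCF) are modelled on self-shrinkers. To study a flow $(M_t)_{t\in[0,T)}$ near a singular point $(x_0,T)$, one passes to the hypersurfaces
\[
N_\tau=e^{\tau/2}\left(M_{T-e^{-\tau}}-x_0\right).
\]
They move by rescaled mean curvature flow (RMCF), that is, with normal velocity $\vec H+x^\perp/2$. The point $(x_0,T)$ is a \emph{multiplicity one compact singularity} if, for large $\tau$, $N_\tau$ is the normal graph over a closed embedded self-shrinker of a function which tends to zero in $C^\infty$. Schulze \cite{Sch} showed that for a connected flow this holds as soon as one tangent flow is such a shrinker with multiplicity one.

How fast can this convergence be? For the sphere, the possible rates were studied by Sesum \cite{Ses} and Strehlke \cite{Str}. For a general compact shrinker, Martin-Hagemayer and Sesum \cite{MS}, following work of Kotschwar on Ricci flow \cite{Kot2}, proved that only a static RMCF converges faster than every exponential. Daniels-Holgate and Hershkovits \cite{DH} then compared two flows, neither of which need be self-similar. This note gives a simpler proof of their theorem, which is the second assertion below. We write $d_H$ for the Hausdorff distance.

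\begin{theorem}\label{main}
Let $(M^i_t)_{t\in[0,T)}$, $i=1,2$, be smooth mean curvature flows of closed embedded hypersurfaces in $\R^{n+1}$, each with a multiplicity one compact singularity at $(x_0,T)$. If $M^1_{t_0}\neq M^2_{t_0}$ for some $t_0$, then there are $c>0$ and $K<\infty$ such that
\begin{equation}\label{lower}
d_H(M^1_t,M^2_t)\geq c\,(T-t)^K\qquad\text{for all } t\in[t_0,T).
\end{equation}
In particular, if
\begin{equation}\label{close}
\lim_{t\to T}\frac{d_H(M^1_t,M^2_t)}{(T-t)^k}=0\qquad\text{for every } k\in\mathbb N,
\end{equation}
then $M^1_t=M^2_t$ for all $t\in[0,T)$.
\end{theorem}

The proof in \cite{DH} writes one rescaled flow as a graph over the other and bounds a frequency function of the height. Since the base is moving, it needs an expansion of the mean curvature of a graph, the evolution equations for the metric, the curvature and the speed, and parabolic estimates for both the speed and the height. It ends with an appeal to backwards uniqueness for smooth flows \cite{Hua,Kot1}.

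We keep the guiding idea of \cite{DH}, that the {\L}ojasiewicz--Simon inequality makes the variation of the coefficients integrable in time, but we need none of the steps just listed. Write both flows as graphs of functions $u_1,u_2$ over a \emph{fixed} hypersurface. RMCF is a gradient flow of the Gaussian area $F$, so up to a first order error $w=u_2-u_1$ is driven by the bilinear form
\[
Q=\int_0^1F''(u_1+sw)\,ds.
\]
This form never has to be computed. What matters is that it is symmetric and elliptic, and that its coefficients involve only the $u_i$ and their first derivatives. For $v=e^{\int\lambda}w$ and a suitable bounded function $\lambda(\tau)$, one differentiation shows that the energy
\[
J=Q(v,v)-\lambda\|v\|^2
\]
starts negative and stays below its initial value. Hence $v$ stays away from zero, which is the required exponential lower bound on $w$. On a finite time interval, the same estimate gives backwards uniqueness.

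\begin{remark}
A fixed base is considered and set aside in \cite[Remark 1.2]{DH}, because linearizing at the shrinker leaves an error containing $\nabla^2w$. We do not linearize at the shrinker. All second order terms stay inside $Q$, and they cost only the time derivative of its coefficients.
\end{remark}

The individual devices have precedents. The graphical form of $F$ is that of Simon \cite{Sim} and Schulze \cite{Sch}. Summing a power less than one of the speed, in order to pay for interpolation, appears in work of Colding and Minicozzi \cite{CM}. Lower bounds for parabolic inequalities in Hilbert space go back to Cohen and Lees \cite{CL}, Ogawa \cite{Oga}, and Agmon and Nirenberg \cite{AN}. Our energy argument is a division-free form of the classical frequency method, since $J<0$ says that the Dirichlet quotient of $w$ is less than $\lambda$.

Section \ref{sec_diff} proves the lower bound for the difference of two graphical flows, and Section \ref{sec_main} deduces Theorem \ref{main}. The Appendix records the first variation formula in graphical gauge.

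\section{Differences of graphical RMCFs}\label{sec_diff}

Let $\Sigma\subset\R^{n+1}$ be a closed embedded hypersurface with unit normal $\nu$, not necessarily a shrinker. Fix $\varepsilon>0$ such that $(y,z)\mapsto y+z\nu(y)$ maps $\Sigma\times[-2\varepsilon,2\varepsilon]$ diffeomorphically onto the closed $2\varepsilon$-neighbourhood of $\Sigma$. A function $u$ on $\Sigma$ is \emph{small} if $|u|,|\nabla u|\leq\varepsilon$. A \emph{graphical RMCF} is a smooth family of small functions whose graphs $\{y+u(y)\nu(y)\}$ move by RMCF. Norms are taken on $\Sigma$, a dot denotes $\partial_\tau$, and constants are independent of $\tau$.

By Lemma \ref{gauge}, there are smooth positive functions $f(y,z,p)$ and $m(y,z,p)$ on the compact set $\{y\in\Sigma,\ p\in T_y\Sigma,\ |z|,|p|\leq\varepsilon\}$, with $f_{pp}$ positive definite, such that the Gaussian area of the graph of $u$ is $F(u)=\int_\Sigma f(y,u,\nabla u)$, and every graphical RMCF satisfies
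\begin{equation}\label{flow}
\int_\Sigma m(y,u,\nabla u)\,\dot u\,\eta=-F'(u)\eta\qquad\text{for all }\eta\in C^\infty(\Sigma).
\end{equation}
In other words $m\dot u=-\grad F(u)$, where $\grad$ is the $L^2(\Sigma)$ gradient. Our aim in this section is the following estimate.

\begin{theorem}\label{energy}
Let $u_1,u_2$ be graphical RMCFs on $[a,b)$, where $b\leq\infty$, and suppose that
\[
\delta(\tau):=\|\dot u_1(\tau)\|_{C^1}+\|\dot u_2(\tau)\|_{C^1}
\]
is bounded and integrable on $[a,b)$. If $w=u_2-u_1$ is not identically zero at time $a$, then there are $c>0$ and $\Lambda<\infty$ such that
\[
\|w(\tau)\|_{L^2}\geq c\,e^{-\Lambda\tau}\qquad\text{for all }\tau\in[a,b).
\]
\end{theorem}

Two lemmas precede the proof. The first shows that the hypothesis on $\delta$ holds at a compact singularity. It uses the {\L}ojasiewicz--Simon inequality \cite[Theorem 3]{Sim}, in the form stated in \cite[Section 3]{Sch}: if $\Sigma$ is a self-shrinker, there are $\theta\in(0,\frac12)$ and $C<\infty$ such that
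\begin{equation}\label{LS}
|F(u)-F(0)|^{1-\theta}\leq C\|\grad F(u)\|_{L^2}
\end{equation}
whenever $\|u\|_{C^3}$ is sufficiently small.

\begin{lemma}\label{length}
Let $\Sigma$ be a self-shrinker, and let $u$ be a graphical RMCF on $[a,\infty)$ with $u(\tau)\to0$ in $C^\infty$. Then $\|\dot u\|_{C^1}$ is bounded and integrable on $[a,\infty)$.
\end{lemma}

\begin{proof}
Since $\dot u=-m^{-1}\grad F(u)$, the speed $\dot u$ is bounded in every $C^l$. Taking $l$ with $\theta l>1+n/2$, Sobolev embedding and interpolation give
\[
\|\dot u\|_{C^1}\leq C\|\dot u\|_{L^2}^{1-\theta}\|\dot u\|_{H^l}^{\theta}\leq C\|\dot u\|_{L^2}^{1-\theta}.
\]
The function $G=F(u)-F(0)$ satisfies $-\dot G=\int_\Sigma m\dot u^2$, so it decreases to zero. If it reaches zero, then $\dot u=0$ from that time on. Otherwise \eqref{LS} gives $0<G^{1-\theta}\leq C\|\dot u\|_{L^2}$ for large $\tau$, and so
\[
\|\dot u\|_{C^1}\leq C\,\frac{\|\dot u\|_{L^2}^2}{\|\dot u\|_{L^2}^{1+\theta}}
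\leq C\,\frac{-\dot G}{G^{1-\theta^2}}=-\frac{C}{\theta^2}\,\frac{d}{d\tau}G^{\theta^2}.
\]
The right hand side is integrable.
\end{proof}

The second lemma is the equation for the difference. In the setting of Theorem \ref{energy}, put
\[
m_i=m(y,u_i,\nabla u_i),\qquad (\xi,\eta)=\int_\Sigma m_1\xi\eta,\qquad \|\eta\|^2=(\eta,\eta).
\]
The norm $\|\cdot\|$ depends on $\tau$, but is uniformly equivalent to the $L^2$ norm.

\begin{lemma}\label{difference}
The symmetric form $Q=\int_0^1F''(u_1+sw)\,ds$ and the function $R=(1-m_2/m_1)\dot u_2$ satisfy, for some constants $C,\lambda_0>0$ and all $\eta\in C^\infty(\Sigma)$,
\begin{gather}
(\dot w,\eta)+Q(w,\eta)=(R,\eta),\label{eq_w}\\
\|R\|\leq C\delta\|w\|_{H^1},\qquad |\dot m_1|\leq C\delta m_1,\qquad |\dot Q(\eta,\eta)|\leq C\delta\|\eta\|_{H^1}^2,\label{errors}\\
\|\eta\|_{H^1}^2+\lambda\|\eta\|^2\leq C\left(Q(\eta,\eta)+\lambda\|\eta\|^2\right)\qquad\text{for all }\lambda\geq\lambda_0.\label{garding}
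\end{gather}
\end{lemma}

\begin{proof}
The functions $u_1+sw$, $0\leq s\leq1$, are small, and $F'(u_2)\eta-F'(u_1)\eta=Q(w,\eta)$. Subtracting the two copies of \eqref{flow} therefore gives \eqref{eq_w}. The first two bounds in \eqref{errors} hold because $m$ is smooth and positive on a compact set. Next,
\[
Q(\eta,\eta)=\int_0^1\!\!\int_\Sigma\Big(f_{pp}(\nabla\eta,\nabla\eta)+2\eta\,f_{zp}(\nabla\eta)+f_{zz}\,\eta^2\Big)\,ds,
\]
with coefficients evaluated at $(y,u_1+sw,\nabla u_1+s\nabla w)$. By the chain rule, their time derivatives are bounded by $C\delta$, which is the last bound in \eqref{errors}. The coefficients are bounded and $f_{pp}$ is uniformly positive definite, so Young's inequality gives $Q(\eta,\eta)\geq c\|\eta\|_{H^1}^2-\frac12\lambda_0\|\eta\|^2$ for some $c,\lambda_0>0$. This implies \eqref{garding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Let $\lambda(\tau)\geq\lambda_0$ be a $C^1$ function, to be chosen below, and set
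\[
v=e^{\int_a^\tau\lambda}\,w,\qquad \tilde R=e^{\int_a^\tau\lambda}\,R,\qquad J=Q(v,v)-\lambda\|v\|^2.
\]
Equation \eqref{eq_w} becomes $Q(v,\eta)-\lambda(v,\eta)=(\tilde R-\dot v,\eta)$. We differentiate $J$, use the symmetry of $Q$, and take $\eta=\dot v$:
\[
\dot J=2(\tilde R-\dot v,\dot v)+\dot Q(v,v)-\lambda\int_\Sigma\dot m_1v^2-\dot\lambda\|v\|^2.
\]
The first term is at most $\frac12\|\tilde R\|^2\leq C\delta\|v\|_{H^1}^2$, since $\delta$ is bounded. Thus \eqref{errors} and \eqref{garding} give a constant $C_0$, independent of the choice of $\lambda$, such that
\[
\dot J\leq C_0\delta\left(Q(v,v)+\lambda\|v\|^2\right)-\dot\lambda\|v\|^2
=C_0\delta J+(2C_0\delta\lambda-\dot\lambda)\|v\|^2.
\]
Now choose
\[
\lambda(\tau)=\lambda(a)\exp\left(2C_0\int_a^\tau\delta\right),
\]
with $\lambda(a)\geq\lambda_0$ so large that $J(a)<0$. This is possible because $w(a)\not\equiv0$. Then $\dot J\leq C_0\delta J$, and hence $J(\tau)\leq J(a)<0$ for all $\tau$. As $\delta$ is integrable, $\Lambda=\sup\lambda$ is finite. Finally $Q(v,v)\geq-\lambda\|v\|^2$ by \eqref{garding}, so
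\[
0<-J(a)\leq-J(\tau)\leq2\lambda\|v\|^2\leq2\Lambda e^{2\Lambda(\tau-a)}\|w\|^2.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

We apply Theorem \ref{energy} twice, first over a time slice and then over the shrinker.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N^i_\tau$ be the rescaled flows, and let $\Sigma^i$ be their limits. The function $d(\tau)=d_H(N^1_\tau,N^2_\tau)$ is continuous, and it is positive at $\tau_0=-\log(T-t_0)$.

We claim that $d>0$ on $[\tau_0,\infty)$. If not, let $b>\tau_0$ be its first zero and take $\Sigma=N^1_b=N^2_b$. On a short interval $[a,b]$ with $\tau_0\leq a<b$, both flows are graphical over $\Sigma$, and $\delta$ is bounded by smoothness. Since $w(a)\not\equiv0$, Theorem \ref{energy} keeps $\|w\|_{L^2}$ away from zero on $[a,b)$. This contradicts $w(b)\equiv0$.

Next we bound $d$ from below for large $\tau$. If $\Sigma^1\neq\Sigma^2$, then $d$ has a positive limit. Otherwise take $\Sigma=\Sigma^1=\Sigma^2$. On some interval $[a,\infty)$ with $a\geq\tau_0$, both flows are graphical over $\Sigma$ and $d<\varepsilon$. By the claim $w(a)\not\equiv0$, so Lemma \ref{length} and Theorem \ref{energy} give
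\[
\|w(\tau)\|_{L^2}\geq c\,e^{-\Lambda\tau}\qquad\text{for }\tau\geq a.
\]
To compare $w$ with $d$, consider the function $y+z\nu(y)\mapsto z-u_1(y,\tau)$ on the $2\varepsilon$-neighbourhood of $\Sigma$. Its gradient is bounded uniformly in $\tau$, it vanishes on $N^1_\tau$, and it equals $w(y,\tau)$ at the point $y+u_2(y,\tau)\nu(y)$ of $N^2_\tau$. This point is joined to $N^1_\tau$ by a segment of length at most $d(\tau)<\varepsilon$, which stays in the neighbourhood. Hence $|w|\leq Cd$.

In both cases $d(\tau)\geq ce^{-\Lambda\tau}$ for large $\tau$, with some $c,\Lambda>0$. By the claim, this holds on all of $[\tau_0,\infty)$ after decreasing $c$. Since $T-t=e^{-\tau}$ and $d_H(M^1_t,M^2_t)=e^{-\tau/2}d(\tau)$, we obtain \eqref{lower} with $K=\Lambda+\frac12$. As \eqref{lower} is incompatible with \eqref{close}, the second assertion follows.
\end{proof}

\begin{remark}
The second assertion also holds for flows that are only immersed at early times. Such flows are embedded near $T$, so by Theorem \ref{main} they agree on a final time interval. Smooth compact immersed flows that agree at one time agree at all earlier times \cite{Hua}.
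\end{remark}

\appendix

\section{The graphical gauge of RMCF over a fixed hypersurface}

The following computation is standard; compare \cite[Section 3]{Sch}. Let $\Sigma$, $\nu$ and $\varepsilon$ be as in Section \ref{sec_diff}, and let $S=D\nu$ be the shape operator of $\Sigma$. For $|z|,|p|\leq\varepsilon$, the map $I+zS$ is positive definite, and we set $q=(I+zS)^{-1}p$.

\begin{lemma}\label{gauge}
The functions
\[
f(y,z,p)=e^{-|y+z\nu|^2/4}\det(I+zS)\sqrt{1+|q|^2},\qquad m(y,z,p)=\frac{f(y,z,p)}{1+|q|^2}
\]
are smooth and positive, and $f_{pp}$ is positive definite. For small $u$, the integral of $e^{-|x|^2/4}$ over the graph of $u$ is $F(u)=\int_\Sigma f(y,u,\nabla u)$. Every graphical RMCF satisfies \eqref{flow}.
\end{lemma}

\begin{proof}
The first statement holds because $\sqrt{1+|q|^2}$ has positive definite Hessian in $q$, and $p\mapsto q$ is linear and invertible. Put $(z,p)=(u,\nabla u)$. The map $y\mapsto y+u\nu$ has differential $e\mapsto(I+zS)e+\langle p,e\rangle\nu$. Its Jacobian is therefore $\det(I+zS)\sqrt{1+|q|^2}$, which gives the formula for $F$, and the graph has unit normal $\nu_u=(\nu-q)/\sqrt{1+|q|^2}$. The first variation formula, for the variation field $\eta\nu$, reads
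\[
F'(u)\eta=-\int_\Sigma\left\langle\vec H+\tfrac12x^\perp,\eta\nu\right\rangle f.
\]
Along a graphical RMCF, $\vec H+\frac12x^\perp=\dot u\,\langle\nu,\nu_u\rangle\,\nu_u$. Since $\langle\nu,\nu_u\rangle^2f=m$, this is \eqref{flow}.
\end{proof}

\end{document}
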